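\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title{\textbf{Uniqueness and non-uniqueness in the Hele-Shaw limit of chemotaxis-Navier-Stokes flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions of the chemotaxis-Navier-Stokes system with diffusion $\Delta n^m$ are known to approach a Hele-Shaw problem along subsequences as $m\to\infty$. We ask whether the limit is unique, and show that the answer depends on the second derivatives of the buoyancy potential $\phi$. If $\phi\in W^{2,\infty}$, the planar Hele-Shaw system has exactly one finite-energy solution, and the whole family converges to it at an algebraic rate. No smallness or structural condition is needed. In higher dimensions the same holds as long as the limit velocity is Lipschitz. For $\phi\in C^{1,\alpha}$, with any $\alpha<1$, uniqueness fails in $\R^2$, both in the limit and for all large finite $m$: a fluid at rest can stay at rest or start to move. Finally, we give fixed periodic data for which each finite-$m$ problem has exactly one solution and the Hele-Shaw limit does not exist.
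\end{abstract}

\noindent{\bf Keywords.} Chemotaxis-Navier-Stokes system; Hele-Shaw problem; Uniqueness; Convergence rate; Non-uniqueness.\\
2020 {\bf MSC.} 35A02; 35K65; 35Q35; 76D27; 92C17.

\section{Introduction}

Aerobic bacteria in water swim towards oxygen, consume it, and stir the fluid by their weight. With nonlinear cell diffusion, the model of Tuval et al.\ \cite{Tuval} reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t n+u\cdot\nabla n=\Delta v-\nabla\cdot(n\chi(c)\nabla c),\\
&\partial_t c+u\cdot\nabla c=\Delta c-nf(c),\\
&\partial_t u+(u\cdot\nabla)u+\nabla\Pi=\Delta u-n\nabla\phi,\qquad \nabla\cdot u=0,
\end{aligned}\right.
\end{equation}
with $v=n^m$. The unknowns are the cell density $n$, the oxygen concentration $c$, the velocity $u$ and the fluid pressure $\Pi$. The sensitivity $\chi$, the consumption rate $f$ and the potential $\phi=\phi(x)$ are given. As $m\to\infty$, the law $v=n^m$ turns into the Hele-Shaw graph
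\begin{equation}\label{graph}
0\le n\le1,\qquad v\ge0,\qquad (1-n)v=0 .
\end{equation}
We call \eqref{sys}--\eqref{graph} the problem with exponent $m=\infty$.

He, Shou and Wu \cite{HSW} justified this limit for Lipschitz $\chi$, $f$ and $\phi$. Their proof is by compactness and gives convergence along subsequences. It leaves open whether the limit system determines the evolution, whether the whole family converges, and how fast. We address these questions here.

\medskip
\noindent\textbf{Chemotaxis-fluid equations.}
For linear diffusion, global solutions were constructed in \cite{DLM,W12,W16}. Large-data regularity of the prototypical chemotaxis-Stokes system in $\R^3$ was obtained recently in \cite{SWY}. For $m>1$, existence results go back to \cite{DFLM,TW}. Bae, Kang and Kim \cite{BKK} proved uniqueness among H\"older continuous solutions for the Stokes coupling. Such continuity is lost at $m=\infty$. When $c=0$ and $n<1$, the limit problem is the viscous Boussinesq system without thermal diffusion. For constant gravity, its planar finite-energy solutions are unique by a theorem of Danchin and Paicu \cite{DP}.

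\medskip
\noindent\textbf{Hele-Shaw limit.}
The limit was studied for tumor growth in \cite{PQV}. Uniqueness under a density constraint is known for prescribed monotone drifts \cite{DMM} and for the parabolic-elliptic Keller-Segel model \cite{CKY,HLP}. Rates for a prescribed potential drift were found in \cite{AKY,DDP,DMS}. In particular, David, D\k{e}biec and Perthame \cite{DDP} obtained the rate $m^{-1/2}$ in $\dot H^{-1}$ under a one-sided bound on the Hessian of the potential. For \eqref{sys} the drift
\begin{equation}\label{drift}
b:=u+\chi(c)\nabla c
\end{equation}
is itself unknown and has no such bound. We know of no earlier uniqueness theorem or convergence rate for \eqref{sys}--\eqref{graph}.

\medskip
\noindent\textbf{Our contributions.}
\begin{itemize}
\item If $\phi$ has two derivatives, we prove uniqueness and an algebraic rate in $\R^2$, for initial data as rough as those of \cite{HSW}. We also prove a weak-strong version in every dimension. The proof combines the $\dot H^{-1}$ estimate of \cite{DDP} with Yudovich's argument \cite{Y}. What has to be shown is that finite energy alone makes $\|\nabla b\|_{L^1_tL^p_x}$ grow at most linearly in $p$. For the velocity this is in the spirit of Chemin and Lerner \cite{CL}.

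\item Under the hypotheses of \cite{HSW} alone, uniqueness is false. We construct a $C^{1,\alpha}$ potential in $\R^2$ for which a fluid at rest can start moving. The two solutions obey the energy equality and have Lipschitz velocities. Unlike the non-uniqueness of \cite{ABC}, this occurs in two dimensions and with a bounded force. The mechanism is an avalanche. Small cell clusters slide down small potential ramps, and the resulting flow pushes larger clusters onto larger ramps. Infinitely many scales are crossed in finite time.

\item The limit $m\to\infty$ does not select a solution. We give fixed periodic data for which the finite-$m$ solutions are unique but do not converge. A related lack of selection is known for passive scalars in prescribed rough flows \cite{CCS}. Here the flow is produced by the system.
\end{itemize}

\noindent\textbf{Organization of this article.} Section \ref{s2} states the results. Sections \ref{s3}, \ref{s4} and \ref{s5} prove uniqueness, non-uniqueness and non-convergence, respectively. Standard tools are collected in Appendix \ref{app}.

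\section{Main results}\label{s2}

The domain $\Omega$ is $\R^d$, $d\ge2$, except in Theorem \ref{t4}, where it is $\T^d=(\R/2\pi\mathbb Z)^d$. We write $Q_T=\Omega\times(0,T)$, $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$, $\|\cdot\|=\|\cdot\|_2$ and $m_*=\max\{d+1,5\}$.

\begin{defn}[Finite-energy solution]\label{def}
Let $m\in[m_*,\infty]$. A finite-energy solution on $[0,T]$ is a distributional solution $(n,c,u,v)$ of \eqref{sys} with initial data $(n_0,c_0,u_0)$ such that $n\ge0$, $0\le c\le c_B$ and
\begin{equation}\label{K}
\|n\|_{L^\infty_t(L^1\cap L^{m+1})}+\|v\|_{L^2_tH^1}+\|c\|_{L^\infty_tH^1\cap L^2_tH^2}+\|u\|_{L^\infty_tL^2\cap L^2_tH^1}\le K
\end{equation}
for some $c_B,K<\infty$. Here $v=n^m$ if $m<\infty$, and \eqref{graph} holds if $m=\infty$. We also require
\[
\tfrac12\|u(t)\|^2+\int_0^t\|\nabla u\|^2\le\tfrac12\|u_0\|^2-\iint_{Q_t}n\nabla\phi\cdot u ,
\]
which holds automatically, with equality, when $d=2$.
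\end{defn}

\paragraph{Assumptions.} Throughout, as in \cite{HSW},
\begin{equation}\label{H1}\tag{${\rm H}_1$}
\chi,f\in W^{1,\infty}(\R_+),\qquad f\ge0,\qquad f(0)=0,\qquad \phi\in W^{1,\infty}(\Omega).
\end{equation}
For the positive results we add
\begin{equation}\label{H2}\tag{${\rm H}_2$}
\nabla^2\phi\in L^r(\R^d)\quad\text{for some } r\in(d,\infty].
\end{equation}
We use the following result of \cite[Theorems 2.1, 2.2 and Proposition 4.1]{HSW}.

\begin{prop}\label{hsw}
Let $\Omega=\R^2$ and $m\ge5$. Suppose that $n_{m,0}\ge0$, $0\le c_{m,0}\le c_B$, $\nabla\cdot u_{m,0}=0$, and that $\|n_{m,0}\|_1$, $\|n_{m,0}\|_{m+1}^{m+1}$, $\|c_{m,0}\|_{L^1\cap H^1}$ and $\|u_{m,0}\|$ are bounded in $m$. Then finite-energy solutions exist on every $[0,T]$, with $K$ independent of $m$. If the data converge in $L^1\times L^1\times L^2$, then a subsequence of the solutions converges weakly to a finite-energy solution with exponent $\infty$.
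\end{prop}

For two solutions $(n,c,u,v)$ and $(\tilde n,\tilde c,\tilde u,\tilde v)$ we set
\[
E(t):=\|\tilde n-n\|_{\dot H^{-1}}^2+\|\tilde c-c\|^2+\|\tilde u-u\|^2 .
\]
We compare them in two situations.
\begin{itemize}
\item[(A)] They have the same exponent, and $n,\tilde n\in L^\infty(Q_T)$. We put $\varepsilon=0$. Boundedness is automatic if the exponent is $\infty$.
\item[(B)] The first has exponent $\infty$ and the second has exponent $m<\infty$. We put $\varepsilon=1/m$.
\end{itemize}

\begin{theorem}[Uniqueness and convergence rate]\label{t1}
Let $\Omega=\R^2$ and assume \eqref{H1} and \eqref{H2}. In both cases {\rm(A)} and {\rm(B)}, if $E(0)\le1$, then
\begin{equation}\label{rate}
\sup_{t\le T}E(t)+\int_0^T\big(\|\nabla(\tilde c-c)\|^2+\|\nabla(\tilde u-u)\|^2\big)\,dt\le C\,(E(0)+\varepsilon)^{\theta}.
\end{equation}
The constants $C>0$ and $\theta\in(0,1)$ depend on $T$, the coefficients, the first solution and the bounds on the second. In case {\rm(B)} they do not depend on $m$.

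In particular, the Hele-Shaw system has at most one finite-energy solution with given data, and the whole family in Proposition \ref{hsw} converges. If the data do not depend on $m$, the rate in $L^\infty(0,T;\dot H^{-1}\times L^2\times L^2)$ is $m^{-\theta/2}$.
\end{theorem}

\begin{theorem}[Weak-strong stability]\label{t2}
Let $\Omega=\R^d$, $d\ge3$, and assume \eqref{H1} and \eqref{H2}. Suppose that the first solution has exponent $\infty$, with $c_0\in W^{2,\infty}$ and $u\in L^\infty(0,T;W^{1,\infty})$. Then \eqref{rate} holds for every second solution with exponent $m\in[m_*,\infty]$ and $E(0)\le1$.
\end{theorem}

The next two theorems show that \eqref{H2} cannot be replaced by $\phi\in C^{1,\alpha}$, for any $\alpha<1$.

\begin{theorem}[Non-uniqueness]\label{t3}
Let $m_0\ge5$ and $0<\alpha<1-\frac2{m_0-1}$, and let $\chi,f$ be as in \eqref{H1}. There exist $\kappa>0$ and compactly supported functions $\phi\in C^{1,\alpha}(\R^2)$ and $0\le n_0\le\frac12$ with the following property. For every $m\in[m_0,\infty]$ there are two finite-energy solutions on $[0,1]$ with data $(n_0,0,0)$. Both have $n\le\frac12$, $u\in L^\infty(0,1;W^{1,\infty})$ and $K$ independent of $m$.
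\begin{itemize}
\item The first satisfies $u\equiv0$ and $n\nabla\phi\equiv0$.
\item The second satisfies $u\not\equiv0$ and $\iint_{Q_1}n|\nabla\phi|\ge\kappa$.
\end{itemize}
\end{theorem}

Alternating between the two solutions gives a sequence with fixed data that has no limit as $m\to\infty$. Convergence can fail even when there is no such choice.

\begin{theorem}[Non-existence of the Hele-Shaw limit]\label{t4}
Let $\Omega=\T^d$, $d\ge2$, and let $\chi,f$ be as in \eqref{H1}. There exist $\phi\in\bigcap_{\alpha<1}C^{1,\alpha}(\T^d)$ and a continuous $n_0$ with $\frac19\le n_0\le\frac18$ such that the following holds. For every finite $m\ge m_*$ there is exactly one finite-energy solution on $[0,1]$ with data $(n_0,0,0)$, and $K$ is independent of $m$. The velocities $u_m$ do not converge as $m\to\infty$, even in the sense of distributions.
\end{theorem}

\begin{remark}
The proof of Theorem \ref{t1} gives $\theta\to1$ as $T\to0$, so for short times the rate approaches that of \cite{DDP}. We do not claim that it is optimal. Nor do we prove uniqueness of arbitrary finite-energy solutions for $d\ge3$, which would include the uniqueness problem for Leray solutions.
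\end{remark}

\begin{remark}
The data in Theorems \ref{t3} and \ref{t4} contain no oxygen. The loss of uniqueness is thus caused by buoyancy alone, and no condition on $\chi$ and $f$ can prevent it.
\end{remark}

\section{Uniqueness and convergence rate}\label{s3}

For any finite-energy solution we have $\|\nabla c\|_4^2\le Cc_B\|\nabla^2c\|$. Hence $b\in L^2_tH^1$, and $nb\in L^2(Q_T)$ by Sobolev's inequality.

\subsection{Regularity of the drift}

\begin{lemma}\label{reg}
Let $(n,c,u,v)$ be the first solution in Theorem \ref{t1} or \ref{t2}. There is a function $\omega$ with $\omega(s)\to0$ as $s\to0$ such that
\begin{equation}\label{yud}
\int_I\|\nabla b\|_p\,dt\le p\,\omega(|I|)\qquad\text{for all }p\ge4\text{ and all intervals }I\subset[0,T].
\end{equation}
Moreover, for each $\eta>0$ there is $g\in L^1(0,T)$ such that
\begin{equation}\label{form}
\big\|(|u|+|\nabla c|)\varphi\big\|^2\le\eta\|\nabla\varphi\|^2+g(t)\|\varphi\|^2\qquad\text{for all }\varphi\in H^1 .
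\end{equation}
\end{lemma}

\begin{proof}
Note that $|\nabla b|\le|\nabla u|+C|\nabla^2c|+C|\nabla c|^2$ and that $n\in L^\infty_t(L^1\cap L^\infty)$.

Let $d=2$. Then $u,\nabla c\in L^4(Q_T)$, and \eqref{form} follows from Ladyzhenskaya's inequality. Write $c=z+h$, where $\partial_tz-\Delta z=-nf(c)$ and $z(0)=0$. By \eqref{CZ},
\begin{equation}\label{z}
\|\nabla^2z\|_{L^p(Q_T)}\le Cp,\qquad p\ge2 .
\end{equation}
The planar enstrophy estimate, with force $-n\nabla\phi\in L^2(Q_T)$, gives
\[
\sup_t\,t\|\nabla u\|^2+\int_0^Tt\|\nabla^2u\|^2\,dt<\infty .
\]
The function $h$ solves $\partial_th-\Delta h=-u\cdot\nabla c$. Therefore
\[
\frac{d}{dt}\|\nabla^2h\|^2+\|\nabla^3h\|^2\le C\|\nabla u\|_4^2\|\nabla c\|_4^2+C\|u\|_4^2\|\nabla^2z\|_4^2+C\|u\|_4^2\|\nabla^2h\|\|\nabla^3h\| ,
\]
which is justified by difference quotients. Multiply by $t$. The first two terms on the right are then integrable, because $t\|\nabla u\|_4^2\le Ct\|\nabla u\|\|\nabla^2u\|$ belongs to $L^2(0,T)$. Since $\nabla^2h\in L^2(Q_T)$ and $\|u\|_4^4\in L^1(0,T)$, Young's and Gr\"onwall's inequalities give $\sqrt t\,\nabla^3h\in L^2(Q_T)$.

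Thus, for $G=\nabla u$ or $G=\nabla^2h$, the function $k(t)=\|G\|+\sqrt t\,\|\nabla G\|$ lies in $L^2(0,T)$. By \eqref{GN}, $\|G\|_p\le C\sqrt p\;t^{-1/2+1/p}k(t)$. Hence
\[
\int_I\|G\|_p\,dt\le C\sqrt p\,\Big(\int_0^Tt^{-1+2/p}\,dt\Big)^{1/2}\|k\|_{L^2(I)}\le Cp\,\|k\|_{L^2(I)} .
\]
Also $\|\,|\nabla c|^2\|_p\le Cp\|\nabla c\|_{H^1}^2$ by \eqref{GN}, and the right side is integrable in time. Together with \eqref{z}, this proves \eqref{yud}.

Let $d\ge3$. The equation for $c$ has bounded drift and bounded source, so $\nabla c\in L^\infty(Q_T)$ by Duhamel's formula. This gives \eqref{form}. The functions $\nabla u$, $|\nabla c|^2$, $\nabla^2e^{t\Delta}c_0$ and $u\cdot\nabla c+nf(c)$ all lie in $L^2(Q_T)\cap L^\infty(Q_T)$. So \eqref{CZ} yields $\|\nabla b\|_{L^p(Q_T)}\le Cp$, and \eqref{yud} follows.
\end{proof}

\subsection{The relative energy}

Set $\rho=\tilde n-n$, $\gamma=\tilde c-c$, $w=\tilde u-u$, $\beta=\tilde b-b$ and $\xi=\nabla(-\Delta)^{-1}\rho$. Then $\rho=-\nabla\cdot\xi$ and $E=\|\xi\|^2+\|\gamma\|^2+\|w\|^2$. The next lemma also holds on $\T^d$, with the same proof.

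\begin{lemma}\label{rel}
If $E(0)<\infty$, then $\xi\in H^1(0,T;L^2)$ and $\|\xi\|_{L^\infty(Q_T)}\le C$. Moreover,
\begin{align}
\frac12\frac d{dt}\|\xi\|^2+\int(\tilde v-v)\rho&=\int\Big(\nabla b:\xi\otimes\xi-\tfrac12|\xi|^2\,\nabla\cdot b\Big)+\int\tilde n\,\beta\cdot\xi,\label{e1}\\
\frac12\frac d{dt}\|\gamma\|^2+\|\nabla\gamma\|^2&=-\int\gamma\,w\cdot\nabla c-\int\xi\cdot\nabla(f(c)\gamma)-\int\tilde n\,(f(\tilde c)-f(c))\gamma,\label{e2}\\
\frac12\|w(t)\|^2+\int_0^t\|\nabla w\|^2&\le\frac12\|w(0)\|^2+\iint_{Q_t}\big((w\cdot\nabla)w\cdot u-\rho\nabla\phi\cdot w\big).\label{e3}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathbb P$ be the Leray projection. Subtracting the equations for the densities gives
\[
\partial_t\xi=(I-\mathbb P)(\rho b+\tilde n\beta)-\nabla(\tilde v-v)\in L^2(Q_T).
\]
Since $\rho$ is bounded in $L^1\cap L^{d+1}$, the field $\xi$ is bounded and $\nabla\xi\in L^\infty_tL^2$. We test with $\xi$. As $\xi$ is a gradient,
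\[
\int\rho\,b\cdot\xi=\int\xi\cdot\nabla(b\cdot\xi)=\int\nabla b:\xi\otimes\xi+\frac12\int b\cdot\nabla|\xi|^2 ,
\]
which gives \eqref{e1}. Identity \eqref{e2} follows by testing
\[
\partial_t\gamma+\tilde u\cdot\nabla\gamma-\Delta\gamma=-w\cdot\nabla c-\rho f(c)-\tilde n(f(\tilde c)-f(c))
\]
with the bounded function $\gamma$. Finally, \eqref{e3} is the usual relative energy inequality for the Navier-Stokes equations. It applies because $d=2$ or $u$ is bounded.
\end{proof}

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}

We claim that
\begin{equation}\label{mono}
\tilde n\le C+\varepsilon\tilde v,\qquad (\tilde v-v)\rho\ge-\varepsilon(\tilde n+v\tilde v).
\end{equation}
In case (A) this follows from boundedness and from the monotonicity of the pressure law. In case (B), the relations \eqref{graph} give $(\tilde v-v)\rho\ge\tilde v(\tilde n-1)+v(1-\tilde n)$. Then \eqref{mono} follows from the inequalities $s-1\le s^m/m$ and $s^m(1-s)\le s/m$, valid for $s\ge0$.

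Let $\mathcal T$ be the first integral on the right of \eqref{e1}. By H\"older's inequality and the bound on $\|\xi\|_\infty$,
\[
|\mathcal T|\le C\|\nabla b\|_p\,E^{1-1/p},\qquad p\ge4,
\]
with $C$ independent of $p$. For the other terms, \eqref{H1}, \eqref{H2} and \eqref{mono} give
\begin{gather*}
\|\beta\|\le\|w\|+C\|\nabla\gamma\|+C\|\gamma\nabla c\|,\qquad
\Big|\int\tilde n\beta\cdot\xi\Big|\le C\|\beta\|\big(\|\xi\|+\varepsilon\|\tilde v\|\big),\\
\Big|\int\gamma\,w\cdot\nabla c\Big|+\Big|\int\xi\cdot\nabla(f(c)\gamma)\Big|\le C(\|w\|+\|\xi\|)\big(\|\nabla\gamma\|+\|\gamma\nabla c\|\big),\\
\Big|\int\tilde n(f(\tilde c)-f(c))\gamma\Big|\le C\|\gamma\|^2+C\varepsilon\|\tilde v\|\|\gamma\|,\qquad
\Big|\int(w\cdot\nabla)w\cdot u\Big|\le\big\||u|w\big\|\,\|\nabla w\|,\\
\Big|\int\rho\nabla\phi\cdot w\Big|=\Big|\int\xi\cdot\nabla(\nabla\phi\cdot w)\Big|\le C\|\xi\|\|w\|_{H^1}.
\end{gather*}
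The last bound is the only use of \eqref{H2}. Add \eqref{e1}--\eqref{e3}, and apply Young's inequality and \eqref{form} with small $\eta$. For some $g\in L^1(0,T)$ we obtain
\[
E(t)+\int_0^t\big(\|\nabla\gamma\|^2+\|\nabla w\|^2\big)\le E(0)+C\varepsilon+\int_0^t\big(gE+2|\mathcal T|\big).
\]
If $E(0)+\varepsilon$ is small, \eqref{rate} follows from \eqref{yud} and Lemma \ref{osg}. Otherwise it holds because its left side is bounded in terms of $K$. Uniqueness is the case $E(0)=\varepsilon=0$. Consequently, all convergent subsequences in Proposition \ref{hsw} have the same limit.\qed

\section{Non-uniqueness}\label{s4}

We perturb the state of rest by an arbitrarily small impulse. We then show that the total impulse reaches a fixed size before time $1$.

\subsection{The data}

Put $\sigma=\frac2{m_0-1}\le\frac12$. Let $k_0$ be a large integer. Constants $C$ in this section do not depend on $k_0$, on $m$, or on the index $J$ introduced below. For $k\ge k_0$ set
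\[
r_k=2^{-k},\qquad \ell_k=k^6r_k,\qquad a_k=r_k^{\sigma},\qquad
\mathcal P_k=10\ell_k\mathbb Z^2\cap B\big((k^{-2},0),\tfrac14k^{-3}\big).
\]
For $j\ne k$ we have ${\rm dist}(\mathcal P_j,\mathcal P_k)\ge\max\{j^{-3},k^{-3}\}$. Define
\[
n_0=\sum_{k\ge k_0}\sum_{p\in\mathcal P_k}a_k\mathbf 1_{B(p,r_k)},\qquad M_k=\pi a_kr_k^2\,\#\mathcal P_k\sim a_kk^{-18}.
\]
Thus $M_k$ is the mass of generation $k$.

Fix a smooth function $H$ with $H=0$ on $(-\infty,6]$, $0\le H'\le1$, and $H'=1$ on $[7,\infty)$. Fix $\eta\in C_0^\infty(B(0,4))$ with $\eta=1$ on $B(0,2)$. Let $\phi=\sum_{k\ge k_0}\phi_k$, where
\[
\phi_k(x)=-s_k\sum_{p\in\mathcal P_k}r_kH\Big(\frac{x_2-p_2}{r_k}\Big)\eta\Big(\frac{x-p}{\ell_k}\Big),\qquad s_k=\frac{k^3r_k}{M_k}\sim k^{21}r_k^{1-\sigma}.
\]
The supports of all these summands are disjoint. We have $|\nabla\phi_k|\le Cs_k$ and $|\nabla^2\phi_k|\le Cs_k/r_k$. Hence $\|\phi_k\|_{C^{1,\alpha}}\le Cs_kr_k^{-\alpha}$, which is summable because $\alpha<1-\sigma$.

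Since $c_0=0$, the $L^2$ estimate for $c$ gives $c\equiv0$. The first equation of \eqref{sys} becomes
\begin{equation}\label{pme}
\partial_tn+u\cdot\nabla n=\Delta n^m .
\end{equation}

\begin{lemma}\label{clus}
Let $m_0\le m<\infty$. Let $u\in L^\infty(0,1;W^{1,\infty})$ be divergence free with $|\nabla u|\le\frac15$, and let $X_t$ be its flow. Then \eqref{pme} has exactly one solution with datum $n_0$ in the class \eqref{K}. It is a sum of clusters $n_p$ with disjoint supports. For $p\in\mathcal P_k$ and $t\le1$,
\[
0\le n_p\le a_k,\qquad \int n_p=\pi a_kr_k^2,\qquad {\rm supp}\,n_p(t)\subset B(X_t(p),5r_k).
\]
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{e1} with $\beta=0$. Let $n_p$ be the solution with datum $a_k\mathbf 1_{B(p,r_k)}$. It conserves mass and is bounded by $a_k$. Its pressure $\pi_p=\frac m{m-1}n_p^{m-1}$ is initially at most $2r_k^2$, and solves
\[
\partial_t\pi_p+u\cdot\nabla\pi_p=(m-1)\pi_p\Delta\pi_p+|\nabla\pi_p|^2 .
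\]
The cone
\[
\bar\pi=2r_k\big(R(t)-|x-X_t(p)|\big)_+,\qquad \dot R=2r_k+\tfrac15R,\qquad R(0)=2r_k,
\]
lies above $\pi_p$ initially. Where it is positive, it satisfies $\Delta\bar\pi\le0$ and $\partial_t\bar\pi+u\cdot\nabla\bar\pi\ge4r_k^2=|\nabla\bar\pi|^2$. It is therefore a supersolution.

For smooth $u$, the comparison principle (see \cite[Section 2.3]{TZ}) gives $\pi_p\le\bar\pi$. The general case follows by mollifying $u$ and using uniqueness. Since $R(1)<5r_k$, we obtain the bound on the support. The flow changes distances by a factor of at most $e^{1/5}$, so the discs $B(X_t(p),5r_k)$ stay disjoint. Hence $\sum_pn_p$ solves \eqref{pme}.
\end{proof}

\subsection{Displacement and impulse}

Fix $m_0\le m<\infty$ and an integer $J>k_0$. Let $\psi\ge0$ be smooth, supported in the unit disc, with integral one. Set
\[
g_0(x)=2^{-J}J^4\psi(J^2x),\qquad u_0=\mathbb P(g_0e_2).
\]
Then $\int g_0=2^{-J}$ and $\|u_0\|_{L^2\cap W^{1,\infty}}\le CJ^82^{-J}$. Take a solution with data $(n_0,0,u_0)$ from Proposition \ref{hsw}. Write $F=-n\nabla\phi$ and $F_k=-n\nabla\phi_k$.

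Testing \eqref{pme} with $n^m$ and using conservation of mass gives $\|n(t)\|_4\le1$. Thus $\|F(t)\|_4\le2^{-k_0/3}$. The small-data theory of mild solutions and planar uniqueness yield
\begin{equation}\label{small}
\sup_{s\le t}\|u(s)\|_{W^{1,\infty}}\le C\Big(\|u_0\|_{W^{1,\infty}}+\sup_{s\le t}\|F(s)\|_4\Big),\qquad t\le1 .
\end{equation}
In particular, Lemma \ref{clus} applies. Define
\[
D(t)=2^{-J}+\sup_{s\le t}\sup_x|X_s(x)-x|,\qquad L(t)=\log_2\frac1{D(t)} .
\]
By \eqref{small}, $D\le2^{-k_0/4}$, so $L$ is large.

We call generation $k$ \emph{spent} at time $t$ if $D(t)>\ell_k$. Suppose it is not spent. Then each of its clusters lies in $B(p,2\ell_k)$, and no other cluster meets $B(p,4\ell_k)$. Consequently:
\begin{itemize}
\item[(i)] $F_k=g_ke_2$ with $g_k\ge0$;
\item[(ii)] $F_k=0$ if $D\le r_k$;
\item[(iii)] $\int g_k=s_kM_k=k^32^{-k}$ if $(X_t(p)-p)\cdot e_2\ge12r_k$ for all $p\in\mathcal P_k$.
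\end{itemize}
Let $g(t)$ be the sum of the $g_k$ over the generations that are not spent at time $t$, and write $F=ge_2+h$. Define the nonnegative measure $\mu$ and the \emph{impulse} $I$ by
\[
d\mu=g_0\,dx\,\delta_{t=0}+g\,dx\,dt,\qquad I(t)=\mu(\R^2\times[0,t]).
\]
The function $I$ is continuous and nondecreasing, with $I(0)=2^{-J}$. Let $\mathcal G$ be the time-integrated Stokes kernel of Lemma \ref{ker}.

\begin{lemma}\label{disp}
For $t\le1$ we have $D(t)\le CL(t)I(t)$ and
\begin{equation}\label{rep}
\Big|X_t(x)-x-\int_{\R^2\times[0,t]}\mathcal G(x-y,t-s)e_2\,d\mu(y,s)\Big|\le I(t).
\end{equation}
\end{lemma}

\begin{proof}
Write $D=D(t)$ and $L=L(t)$, and consider times $s\le t$. A cluster of another generation can meet ${\rm supp}\,\phi_k$ only if $D\ge\frac12k^{-3}$. Such $k$ contribute at most $C\sum_{k\ge(2D)^{-1/3}}s_k\le D^2$ to $\|F\|_{L^1\cap L^\infty}$. For all other $k$,
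\[
\|F_k\|_1\le Cs_kM_k=Ck^{-3}\ell_k,\qquad \|F_k\|_\infty\le Cs_ka_k\le Ck^{21}2^{-k}.
\]
By (ii), only $k>L$ contribute to $F$. Spent generations have $\ell_k<D$, and $\ell_k$ decreases geometrically. Therefore
\[
\|h(s)\|_1\le CDL^{-3},\qquad \|F(s)\|_\infty\le CDL^{21}\le D^{9/10}.
\]
The force is supported in the unit disc and $D\ge2^{-J}$. Hence \eqref{small} gives $\|u(s)\|_{W^{1,\infty}}\le CD^{9/10}$. It follows that
\[
X_s(x)-x=\int_0^su(x,\tau)\,d\tau+O(D^{19/10}).
\]

Now integrate Duhamel's formula for $u$ in time. The convection term contributes $O(D^{9/5})$. Splitting the convolution at distance $D^2$ and using Lemma \ref{ker}, we get
\begin{equation}\label{conv}
\|\mathcal G(\cdot,\tau)*\varphi\|_\infty\le CL\|\varphi\|_1+D^2\qquad\text{if }\|\varphi\|_\infty\le1,\ \tau\le1 .
\end{equation}
So $h$ contributes $O(DL^{-2})$. The left side of \eqref{rep}, at any time $s\le t$, is therefore at most $CDL^{-2}$.

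Applying \eqref{conv} to $g_0$ and $g$ gives $D\le2^{-J}+CLI(t)+CDL^{-2}$. Hence $D\le CLI(t)$. Finally, $CDL^{-2}\le CI(t)/L\le I(t)$.
\end{proof}

\begin{lemma}[Doubling]\label{doub}
Let $k_0\le j\le J$. If $I(t_0)=2^{-j}$ and $t_0+2j^{-2}\le1$, then $I(t_0+2j^{-2})\ge2^{1-j}$.
\end{lemma}

\begin{proof}
Suppose not, and let $t\in[t_0+j^{-2},t_0+2j^{-2}]$. Then $I(t)<2^{1-j}$, and Lemma \ref{disp} gives $D(t)\le Cj2^{-j}\le\ell_j$. So generation $j$ is not spent. By (ii), only generations $k\ge j/2$ have exerted a force up to time $t$. Hence, up to time $t$, the measure $\mu$ is supported in $B(0,5j^{-2})$.

Let $p\in\mathcal P_j$. For $(y,s)\in{\rm supp}\,\mu$ with $s\le t_0$ we have $(t-s)/|p-y|^2\ge j^2/49$. By \eqref{rep} and the lower bound in Lemma \ref{ker},
\[
(X_t(p)-p)\cdot e_2\ge\frac1{8\pi}\log\Big(\frac{j^2}{49}\Big)I(t_0)-CI(t)\ge12r_j ,
\]
provided $k_0$ is large. By (iii), $\dot I\ge j^32^{-j}$ on an interval of length $j^{-2}$. Thus $I(t_0+2j^{-2})\ge j2^{-j}$, a contradiction.
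\end{proof}

\subsection{Proof of Theorem \ref{t3}}

We may assume that $\sum_{j\ge k_0}2j^{-2}<1$. Applying Lemma \ref{doub} for $j=J,J-1,\dots,k_0$ gives $I(1)\ge2^{1-k_0}$. Hence
\begin{equation}\label{low}
\iint_{Q_1}n|\nabla\phi|\ge I(1)-2^{-J}\ge2^{-k_0}=:\kappa ,
\end{equation}
uniformly in $J$ and $m$. Also $n\le\frac12$, and \eqref{K} and \eqref{small} are uniform in $J$ and $m$.

Let $J\to\infty$ with $m$ fixed. Then $u_0\to0$ in $L^2$. The bounds on $n^m$ in $L^2_tH^1$ and on $\partial_tn$ in $L^2_tH^{-1}$ give local strong compactness of $n$, as in \cite[Section 3.2]{HSW}. The Aubin-Lions lemma gives the same for $u$. We obtain a solution with data $(n_0,0,0)$. It satisfies \eqref{low}, since that inequality is linear in $n$.

Next let $m\to\infty$ along a subsequence. We have $n^m\le2^{-m}$, the densities converge weakly, and the velocities converge locally strongly. This yields a solution with exponent $\infty$ and $v=0$, which again satisfies \eqref{low}.

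For the solution at rest, take $u\equiv0$. If $m<\infty$, let $n$ be given by Lemma \ref{clus}. The clusters stay in $B(p,5r_k)$, where $\nabla\phi=0$. If $m=\infty$, take $n=n_0$ and $v=0$. In both cases $n\nabla\phi\equiv0$, so \eqref{sys} holds. By \eqref{e1}, this is the only possible density when $u\equiv0$. The solution satisfying \eqref{low} therefore has $u\not\equiv0$.\qed

\section{Non-existence of the Hele-Shaw limit}\label{s5}

We use data that depend only on $y=x_d$. Brackets $\langle\cdot\rangle$ denote the average in $y$.

\subsection{Reduction to an ordinary differential equation}

Let $\frac19\le n_0(y)\le\frac18$ be continuous and let $\phi\in C^1(\T)$. Let $N$ solve $\partial_tN=\partial_y^2N^m$ with $N(0)=n_0$. Then $\frac19\le N\le\frac18$, and the $L^2$ estimate gives
\begin{equation}\label{Ny}
\int_0^1\langle|\partial_yN|^2\rangle\,dt\le9^m .
\end{equation}
By Peano's theorem there is a solution $Y=Y_m$ of
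\begin{equation}\label{ode}
\ddot Y=-\langle N(\cdot-Y,t)\,\phi'\rangle,\qquad Y(0)=\dot Y(0)=0 .
\end{equation}
Set
\[
n=N(y-Y(t),t),\qquad c=0,\qquad u=\dot Y(t)e_d,\qquad \partial_y\Pi=-n\phi'-\ddot Y .
\]
By \eqref{ode}, $\Pi$ is periodic. This is a finite-energy solution, with $K$ independent of $m$.

It is the only one. Indeed, any other solution has $\tilde c=0$, so that $\beta=w$. Moreover $\nabla b=0$, and $(\tilde n^m-n^m)\rho\ge9^{1-m}\rho^2$ because $n\ge\frac19$. Writing $\tilde n=n+\rho$ in \eqref{e1} and adding \eqref{e3}, we find
\[
\tfrac12E(t)+9^{1-m}\int_0^t\|\rho\|^2\le C\int_0^t\|w\|\big(\|\xi\|+\|\rho\|\big).
\]
Young's and Gr\"onwall's inequalities give $E\equiv0$.

\subsection{The data}

For $j\ge1$ let
\[
\lambda_j=5^{100^j},\quad \Lambda_j=10^{3j+4},\quad A_j=\frac{2^{-j}}{144},\quad
\tau_j=\frac{(-1)^j}{\lambda_{j+1}},\quad \delta_j=\tau_j-\tau_{j-1},
\]
with $\tau_0=0$. Note that $\lambda_{j+1}=\lambda_j^{100}$ and $|\delta_j|\le2/\lambda_j$. Define
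\[
n_0=\frac{17}{144}+\sum_{j\ge1}A_j\cos\lambda_jy,\qquad
\phi=\sum_{j\ge1}\frac2{A_j}\Big(\frac{\Lambda_j^2}{\lambda_j^2}\cos\lambda_jy-\frac{\delta_j}{\lambda_j}\sin\lambda_jy\Big).
\]
Then $\frac19\le n_0\le\frac18$. The coefficients of $\phi$ are at most $\lambda_j^{-2+o(1)}$, so $\phi\in C^{1,\alpha}$ for all $\alpha<1$.

Let $\phi_{\le k}$ be the $k$-th partial sum and $\phi_{>k}=\phi-\phi_{\le k}$. A direct computation gives $-\langle n_0(\cdot-Y)\phi_{\le k}'\rangle=W_k'(Y)$, where
\[
W_k(Y)=\sum_{j\le k}\Big(\frac{\Lambda_j^2}{\lambda_j^2}(1-\cos\lambda_jY)+\frac{\delta_j}{\lambda_j}\sin\lambda_jY\Big),\qquad W_k'(0)=\tau_k,\qquad |W_k''|\le\lambda_k .
\]
Thus the truncated potential has a hilltop near $0$, tilted in the direction $(-1)^k$. At the exponent $m_k=100^{k+1}$, diffusion preserves the first $k$ modes of $n_0$ and erases the others.

\begin{lemma}\label{trunc}
{\rm(a)} Let $0<|Y|\le1/\lambda_1$, and let $i\le k$ be the largest index with $|Y|\le1/\lambda_i$. Then
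\[
W_k(Y)\ge\tau_kY+\tfrac14\Lambda_i^2Y^2 .
\]
{\rm(b)} For $m=m_k$ and $k$ large, equation \eqref{ode} reads $\ddot Y=W_k'(Y)+R(t)$, with
\[
\|R\|_{L^1(0,1)}\le|\tau_k|\lambda_k^{-25}.
\]
\end{lemma}

\begin{proof}
(a) The cosine terms are nonnegative, and the $i$-th one is at least $\frac13\Lambda_i^2Y^2$. Furthermore,
\[
\Big|\frac{\delta_j}{\lambda_j}\sin\lambda_jY-\delta_jY\Big|\le\frac{2|Y|}{\lambda_j}\min\{2,\lambda_j|Y|\}.
\]
The sum of these errors over $j\le k$ is at most $(2i+8)Y^2\le\frac1{12}\Lambda_i^2Y^2$. Since $\sum_{j\le k}\delta_j=\tau_k$, this proves (a).

(b) The equation for $N$ gives
\[
|\langle(N(t)-n_0)(\cdot-Y)\,\phi_{\le k}'\rangle|\le8^{-m}\|\phi_{\le k}'''\|_\infty\le8^{-m}\lambda_k^2 .
\]
Integration by parts gives $|\langle N(\cdot-Y,t)\phi_{>k}'\rangle|\le\langle|\partial_yN|^2\rangle^{1/2}\|\phi_{>k}\|_\infty$. Put $\lambda=\lambda_{k+1}=5^m$. By \eqref{Ny},
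\[
\|R\|_{L^1}\le8^{-m}\lambda^{0.02}+3^m\lambda^{-2+o(1)}\le\lambda^{-5/4}=|\tau_k|\lambda_k^{-25},
\]
since $\log_58>1.29$ and $\log_53<0.69$.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}

Let $m=m_k$ with $k$ large. We show that $(-1)^kY$ reaches $1/\lambda_1$ at some time $t_k<1$, and that $(-1)^kY\ge-2\lambda_k^{-2}$ on $[0,t_k]$. After reflecting $Y$, we may assume that $\tau:=\tau_k>0$.

Put $t_0=1/\lambda_k$. We have $|\ddot Y-\tau|\le\lambda_k|Y|+|R|$. On $[0,t_0]$ this gives first $|\dot Y|\le2\tau t_0$, and then $|\dot Y-\tau t|\le3\tau t_0^2$. Hence
\begin{equation}\label{start}
\dot Y(t_0)>0,\qquad Y(t_0)\ge\tfrac14\tau t_0^2,\qquad \max_{[0,t_0]}|Y|\le2\tau t_0^2\le8Y(t_0).
\end{equation}

Consider times $t\ge t_0$ up to which $\dot Y$ stays positive and $Y\le1/\lambda_1$. By \eqref{start}, $\tau\le4\lambda_k^2Y(t)$ and $|Y(s)|\le8Y(t)$ for $s\le t$. Thus $|W_k(Y(s))|\le C\lambda_k^2Y(t)^2$ and $\|R\|_{L^1}\le Y(t)$. The energy identity
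\[
\tfrac12\dot Y(s)^2=W_k(Y(s))+\int_0^sR\dot Y
\]
then gives $\max_{[0,t]}|\dot Y|\le C\lambda_kY(t)$. Consequently,
\[
\Big|\int_0^tR\dot Y\Big|\le C\lambda_k^{-24}\,\tau Y(t)\le\tau Y(t).
\]
The tilt therefore absorbs the error. By Lemma \ref{trunc}(a) we get $\dot Y\ge\frac12\Lambda_iY$, and in particular $\dot Y$ cannot vanish. Since $Y(t_0)\ge\lambda_{k+1}^{-2}$, the value $1/\lambda_1$ is reached no later than
\[
t_0+\sum_{i\le k}\frac{4\log\lambda_{i+1}}{\Lambda_i}<1 .
\]

Suppose now that $u_m$ converges in distributions. Since $|\ddot Y_m|\le\|\phi'\|_\infty$, the functions $Y_m$ then converge uniformly to some $Y_\infty$. Let $t^+$ and $t^-$ be limit points of $t_k$ along even and odd $k$, respectively. Then $\pm Y_\infty\ge0$ on $[0,t^\pm]$ and $Y_\infty(t^\pm)=\pm1/\lambda_1$. These statements contradict each other at time $\min\{t^+,t^-\}$.\qed

\appendix
\section{Preliminary lemmas}\label{app}

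We use two classical inequalities, with their dependence on $p$. If $\partial_tz-\Delta z=G$ in $\R^d\times(0,T)$ and $z(0)=0$, parabolic Calder\'on-Zygmund theory gives
\begin{equation}\label{CZ}
\|\nabla^2z\|_{L^p(Q_T)}\le Cp\,\|G\|_{L^p(Q_T)},\qquad 2\le p<\infty .
\end{equation}
In $\R^2$, the Hausdorff-Young and H\"older inequalities give
\begin{equation}\label{GN}
\|G\|_p\le C\sqrt p\,\|G\|^{2/p}\|\nabla G\|^{1-2/p},\qquad 4\le p<\infty .
\end{equation}
The next lemma is a form of Yudovich's argument \cite{Y}.

\begin{lemma}\label{osg}
Let $g,\mathcal H\ge0$ be integrable on $(0,T)$, and let
\[
0\le E(t)\le Z(t):=\delta+\int_0^t\mathcal H .
\]
Assume that $\mathcal H\le gE+a_pE^{1-1/p}$ for every $p\ge4$, where $a_p\ge0$, $\int_Ia_p\le p\,\omega(|I|)$ for all intervals $I$, and $\omega(s)\to0$ as $s\to0$. Then $Z(T)\le C\delta^\theta$ for all small $\delta\ge0$. Here $\theta\in(0,1)$ depends only on $\omega$ and $T$, and $\theta\to1$ as $T\to0$.
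\end{lemma}

\begin{proof}
We may assume that $\delta>0$. Then $(Z^{1/p})'\le(gZ^{1/p}+a_p)/p$. Take $I=[t_0,t_1]$ with $e\,\omega(|I|)\le\frac12$, and suppose that $Z(t_0)\le e^{-4}$. The choice $p=\log(1/Z(t_0))$ gives
\[
Z(t_1)\le e^{\|g\|_{L^1(I)}}\big(e^{-1}+\omega(|I|)\big)^p\le e^{\|g\|_{L^1(I)}}Z(t_0)^{1-e\,\omega(|I|)} .
\]
Now cover $[0,T]$ by finitely many such intervals.
\end{proof}

\begin{lemma}\label{ker}
Let $\mathcal K(x,t)$ be the kernel of $e^{t\Delta}\mathbb P$ in $\R^2$, and let $\mathcal G(x,t)=\int_0^t\mathcal K(x,s)\,ds$. Then
\[
|\mathcal G(x,t)|\le C\log\Big(1+\frac t{|x|^2}\Big),\qquad
\mathcal G_{22}(x,t)\ge\frac1{8\pi}\log_+\frac t{|x|^2}-C .
\]
\end{lemma}

\begin{proof}
The Oseen bounds are $|\mathcal K|\le C(|x|^2+t)^{-1}$ and $|\nabla\mathcal K|\le C(|x|^2+t)^{-3/2}$. The first gives the upper bound on $\mathcal G$. It also shows that the times $s\le|x|^2$ contribute $O(1)$. The Fourier representation gives $\mathcal K_{22}(0,s)=1/(8\pi s)$. Hence $\mathcal K_{22}(x,s)\ge1/(8\pi s)-C|x|s^{-3/2}$. Integrating over $|x|^2\le s\le t$ proves the lower bound.
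\end{proof}

\end{document}
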